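\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{MainThm}{Theorem}
\newtheorem{MainCor}[MainThm]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{GapProb}{Lower Bound Problem}
\newtheorem*{OrderProb}{Well-Ordering Problem}
\newtheorem*{ques}{Question}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\title[Volumes of compact quotients of $\PSL(2,\C)$]{Lower bound and accumulation of the volumes of compact quotients of $\PSL(2,\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

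\begin{document}

\begin{abstract}
The group $G=\PSL(2,\C)$ carries a holomorphic Riemannian metric of constant curvature which is invariant under left and right multiplication. We ask whether two classical theorems on hyperbolic volumes extend to the compact quotients of $G$ by discrete subgroups $\Gamma$ of $G\times G$.

The Kazhdan--Margulis theorem does extend: if $\Gamma$ has no non-trivial finite normal subgroup, the volume of $\Gamma\bs G$ is bounded below by a universal positive constant. The same statement is false for $\PSL(2,\R)$. We deduce it from a uniform volume gap for distance non-increasing maps in hyperbolic $3$-space.

The J\o rgensen--Thurston theorem does not extend: we construct an explicit sequence of smooth compact quotients, by groups with no non-trivial finite normal subgroup, whose volumes strictly decrease.
\end{abstract}

\maketitle

\section*{Introduction}

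The volumes of closed hyperbolic $3$-manifolds are bounded away from $0$, by the theorem of Kazhdan and Margulis \cite{KM}, and form a well-ordered set, by the theorem of J\o rgensen and Thurston \cite{Thurston}. Both statements remain true for orbifolds (the second by work of Dunbar and Meyerhoff \cite{DM}). They can be read as statements about the compact complex threefolds $\Lambda\bs G$, where $G=\PSL(2,\C)$ and $\Lambda$ is a uniform lattice.

These threefolds belong to a larger family. The Killing form is a holomorphic Riemannian metric of constant curvature on $G$, preserved by the action $(a,b)\cdot g=agb^{-1}$ of $G\times G$. By a \emph{compact quotient} of $G$ we mean its quotient by a discrete subgroup $\Gamma$ of $G\times G$ which acts properly discontinuously and cocompactly. Ghys \cite{Ghys} found compact quotients that deform the complex structure of $\Lambda\bs G$. Kobayashi \cite{Kobayashi}, Kassel \cite{Kassel} and Gu\'eritaud--Kassel \cite{GK} described all of them: up to finite index and exchange of the factors, $\Gamma$ is the graph of a representation $\rho:\Lambda\to G$ which admits an equivariant contraction of $\HH^3$. Tholozan \cite{Tholozan18,Tholozan15} proved that, for a suitable normalization of the Haar measure, such a graph satisfies
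\begin{equation}\label{eq:intro}
\Vol(\Gamma\bs G)=\Vol(\Lambda\bs\HH^3)-\Vol(\rho)~,
\end{equation}
and Lakeland and Leininger \cite{LL} gave examples where the volume $\Vol(\rho)$ of the representation is not zero.

In \cite[Section 5]{Tholozan18}, Tholozan asks what values such volumes take. We consider two precise forms of this question.

\begin{GapProb}
Are the volumes of the compact quotients of $G$ bounded away from $0$?
\end{GapProb}

\begin{OrderProb}
Do these volumes form a well-ordered set?
\end{OrderProb}

One family has to be set aside. If $C\subset G$ is a finite cyclic group, the quotient of $G$ by $\Lambda\times C$ has volume $\Vol(\Lambda\bs\HH^3)/|C|$. We therefore call $\Gamma$ \emph{reduced} if it has no non-trivial finite normal subgroup. Torsion-free groups and Zariski dense groups are reduced. We solve both problems in the class of reduced groups.

\subsection*{A Kazhdan--Margulis theorem}

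The volume \eqref{eq:intro} is a difference of two terms, both of which may be very large. Our first theorem says that they cannot almost cancel.

\begin{MainThm}\label{t:KM}
There is a constant $c>0$ such that every compact quotient $\Gamma\bs G$ satisfies
\[\Vol(\Gamma\bs G)\geq \frac{c}{|N|}~,\]
where $N$ is the largest finite normal subgroup of $\Gamma$. In particular, $\Vol(\Gamma\bs G)\geq c$ when $\Gamma$ is reduced.
\end{MainThm}

This gives a bound of Hurwitz type on symmetries.

\begin{MainCor}\label{c:Hurwitz}
Let $\Gamma\bs G$ be a compact quotient, where $\Gamma$ is the graph of a representation $\rho:\Lambda\to G$ of a uniform lattice. If $\rho(\Lambda)$ has trivial centralizer, then the index of $\Gamma$ in its normalizer in $G\times G$ is at most $\Vol(\Gamma\bs G)/c$.
\end{MainCor}

Theorem \ref{t:KM} comes from a statement in hyperbolic geometry. If $f:\HH^3\to\HH^3$ is Lipschitz and $\rho$-equivariant, then $\Vol(\rho)$ is the integral over $\Lambda\bs\HH^3$ of the Jacobian $\det df$.

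\begin{MainThm}\label{t:Gap}
There is a constant $c>0$ with the following property. Let $\Lambda$ be a uniform lattice in $G$, possibly with torsion, and let $\rho:\Lambda\to G$ be a representation. If there is a $\rho$-equivariant $1$-Lipschitz map $\HH^3\to\HH^3$ which is not an isometry, then
\[\Vol(\rho)\leq\Vol(\Lambda\bs\HH^3)-c~.\]
\end{MainThm}

For instance, if a $1$-Lipschitz map $M\to M'$ of degree $d$ between closed oriented hyperbolic $3$-manifolds is not a Riemannian covering, then $\Vol(M)\geq |d|\Vol(M')+c$. The constant does not depend on the degree, the volumes or the injectivity radii. We do not compute its value.

The theorem is false without the Lipschitz condition (Remark \ref{r:NoGap}), because branching along a short geodesic changes the volume very little. The point of the proof is that branching of order $k$ multiplies the length of that geodesic by approximately $k$, which a $1$-Lipschitz map cannot do.

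\subsection*{Failure of the J\o rgensen--Thurston theorem}

Branching does become possible when it is compensated by a definite contraction along the geodesic. This leads to a negative answer to the second problem.

\begin{MainThm}\label{t:Decreasing}
There is a sequence of reduced discrete subgroups $\Gamma_k$ of $G\times G$, acting freely, properly discontinuously and cocompactly on $G$, such that the volumes of the complex threefolds $\Gamma_k\bs G$ are strictly decreasing.
\end{MainThm}

The groups $\Gamma_k$ come from the Coxeter prisms with dihedral angles $\frac\pi5,\frac\pi3,\frac\pi m$, and $\rho$ is given by the prisms with angles $\frac{2\pi}5,\frac\pi3,\frac{2\pi}m$. They act freely but contain torsion. We make no claim about well-ordering in the smaller class of torsion-free groups.

\subsection*{Organization of the paper}

Section \ref{s:Fibration} recalls the structure of compact quotients and expresses their volume as the integral of a non-negative function on $\Lambda\bs\HH^3$. In Section \ref{s:Thick} we show that, when this integral is small, $\rho$ is the holonomy of a hyperbolic structure on the thick part. In Section \ref{s:Tubes} we extend this structure across the thin part, and prove Theorems \ref{t:KM} and \ref{t:Gap} and Corollary \ref{c:Hurwitz}. Section \ref{s:Prisms} contains the proof of Theorem \ref{t:Decreasing} and a comparison with earlier works. Section \ref{s:Further} discusses the real case and a remaining question.

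\section{The volume as an integral over the base}\label{s:Fibration}

We view $\HH^3$ as the upper sheet of the hyperboloid $\langle x,x\rangle=-1$, where $\langle x,y\rangle=-x_0y_0+x_1y_1+x_2y_2+x_3y_3$, and we identify $G$ with $\SO_0(3,1)$. The stabilizer of $o=(1,0,0,0)$ is $K=\SO(3)$. We normalize the Haar measure of $G$ so that $g\mapsto go$ pushes it to the hyperbolic volume, and we give $K$ total mass $1$. A \emph{contraction} is a $\lambda$-Lipschitz map with $\lambda<1$.

For a subgroup $\Gamma$ of $G\times G$, denote the two projections by $j$ and $\rho$. A map $f:\HH^3\to\HH^3$ is \emph{equivariant} if $f\circ j(\gamma)=\rho(\gamma)\circ f$ for all $\gamma\in\Gamma$.

\begin{theo}[Kobayashi \cite{Kobayashi}, Kassel \cite{Kassel}, Gu\'eritaud--Kassel \cite{GK}]\label{t:Structure}
Let $\Gamma\bs G$ be a compact quotient with $\Gamma$ torsion-free. After possibly exchanging the two factors, $j$ is an isomorphism onto a uniform lattice, and there is an equivariant contraction of $\HH^3$.
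\end{theo}

Exchanging the factors amounts to applying $g\mapsto g^{-1}$, which preserves the Haar measure.

Let now $\Gamma\bs G$ be any compact quotient. The group $\Gamma$ is finitely generated, so by Selberg's lemma it has a torsion-free normal subgroup $\Gamma_0$ of finite index. Apply the theorem to $\Gamma_0$. Then $\Lambda=j(\Gamma)$ is a uniform lattice and $N=\ker j$ is finite. A lattice of $G$ has no non-trivial finite normal subgroup, so $N$ is the largest finite normal subgroup of $\Gamma$. Let $f_0$ be a $\Gamma_0$-equivariant contraction. By convexity of the distance in $\HH^3$, the pointwise barycenter of the maps $\rho(\gamma)\circ f_0\circ j(\gamma)^{-1}$, for $\gamma\in\Gamma/\Gamma_0$, is again a contraction, and it is $\Gamma$-equivariant.

The fibration in the next proof is due to Gu\'eritaud and Kassel \cite{GK}. The formula, and its proof by integration along the fibers, are due to Tholozan \cite{Tholozan18,Tholozan15}. We include the argument to account for torsion.

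\begin{prop}\label{p:Volume}
Let $\Gamma\subset G\times G$ be a subgroup such that $\Lambda=j(\Gamma)$ is a uniform lattice, $N=\ker j$ is finite, and there is an equivariant contraction $f$. Then $\Gamma\bs G$ is a compact quotient, and
\[\Vol(\Gamma\bs G)=\frac1{|N|}\int_{\Lambda\bs\HH^3}(1-\det df)~.\]
\end{prop}

\begin{proof}
For $g\in G$, let $\Pi(g)$ be the unique fixed point of the contraction $g\circ f$. The map $\Pi:G\to\HH^3$ is continuous and proper, and $\Pi(\gamma\cdot g)=j(\gamma)\Pi(g)$. Hence the action of $\Gamma$ is properly discontinuous and cocompact.

Let $s(x)$ be the transvection taking $o$ to $x$. The map
\[\Psi(x,k)=s(x)\,k\,s(f(x))^{-1}\]
is a locally Lipschitz bijection $\HH^3\times K\to G$ which sends $\{x\}\times K$ onto $\Pi^{-1}(x)$. Fix a point $x$ where $f$ is differentiable, and disintegrate the Haar measure along the map $g\mapsto gf(x)$. Differentiating the identity $\Psi(y,k)f(y)=y$ at $y=x$ shows that the Jacobian of $\Psi$ at $(x,k)$ is $\det(I-kA)$, where $A$ is the matrix of $df_x$ in the frames given by $s$. This determinant is positive because $\|A\|<1$.

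Neither $\R^3$ nor $\bigwedge^2\R^3$ contains a non-zero $K$-invariant vector. Therefore
\[\int_K\det(I-kA)\,dk=\int_K\Big(1-\tr(kA)+\tr\textstyle\bigwedge^2(kA)-\det A\Big)dk=1-\det A~.\]
The preimage under $\Pi$ of a fundamental domain of $\Lambda$ meets almost every $\Gamma$-orbit in $|N|$ points, and the formula follows.
\end{proof}

\section{Maps with small volume defect are almost isometric on the thick part}\label{s:Thick}

In this section and the next, $\Lambda$ is a uniform lattice in $G$, $\rho:\Lambda\to G$ is a representation, and $f$ is a $\rho$-equivariant $1$-Lipschitz map. We set
\[u=1-\det df\geq0~,\qquad V=\int_{\Lambda\bs\HH^3}u=\Vol(\Lambda\bs\HH^3)-\Vol(\rho)~.\]
A constant is \emph{universal} if it does not depend on $\Lambda$, $\rho$ or $f$.

\subsection{The thick part}

A \emph{tube of radius $R$} is the closed $R$-neighborhood of a geodesic of $\HH^3$. We use a form of the thick-thin decomposition which treats rotations of large order and short loxodromic elements in the same way.

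\begin{lem}\label{l:Tubes}
There is a $\Lambda$-invariant, locally finite family of pairwise disjoint tubes of radius at least $1$ with the following property. If $Y$ is the complement of their interiors, then
\[\int_{B(x,3)}u\leq n_0V\quad\text{for all }x\in Y~,\]
where $n_0$ is a universal constant.
\end{lem}

\begin{proof}
Each $x\in\HH^3$ defines a Euclidean structure on $\R^4$, obtained by changing the sign of $\langle\cdot,\cdot\rangle$ on $\R x$. Let $|g|_x$ be the Hilbert--Schmidt norm of $g-I$ for this structure. The Cartan decomposition gives
\begin{equation}\label{eq:Norm}
|g|_x^2=4\sinh^2d(x,gx)+2(4-\tr g)~,\qquad |g|_y\leq e^{2d(x,y)}|g|_x~.
\end{equation}

By the Zassenhaus lemma \cite[Theorem 8.16]{Raghunathan}, the identity of $G$ has a neighborhood whose intersection with any discrete subgroup lies in a connected nilpotent subgroup. Connected nilpotent subgroups of $\PSL(2,\C)$ are abelian. So there is a universal $\mu\in(0,1)$ such that, for every $x$, the elements $\gamma\in\Lambda$ with $|\gamma|_x\leq\mu$ commute. None of them is parabolic, since $\Lambda$ is uniform. None is a half-turn, by \eqref{eq:Norm}. Hence those which are not the identity all have the same axis.

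For a geodesic $A$, let $T(A)$ be the set of points $x$ such that $|\gamma|_x\leq\mu$ for some $\gamma\in\Lambda\smallsetminus\{1\}$ with axis $A$. By \eqref{eq:Norm} and discreteness, $T(A)$ is empty or is a tube around $A$, and these sets form a locally finite family. They are pairwise disjoint by the previous paragraph. We keep those of radius at least $1$.

If $|\gamma|_x\leq e^{-2}\mu$ for some $\gamma\neq1$ with axis $A$, then $T(A)$ contains the closed unit ball around $x$, so $x\notin Y$. Thus, for $x\in Y$, the group $s(x)^{-1}\Lambda s(x)$ meets a fixed neighborhood of the identity trivially. By a packing argument in $G$, the number of $\gamma\in\Lambda$ with $d(x,\gamma x)\leq6$ is at most a universal constant $n_0$. The inequality follows because $u$ is non-negative and $\Lambda$-invariant.
\end{proof}

\subsection{Approximation by isometries}

\begin{lem}\label{l:Rigidity}
For every $\varepsilon>0$ there is $\eta>0$ with the following property. If $h:\HH^3\to\HH^3$ is $1$-Lipschitz and $\int_{B(x,3)}(1-\det dh)\leq\eta$, then there is $g\in G$ such that $d(h(y),gy)\leq\varepsilon$ for all $y\in B(x,2)$.
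\end{lem}

\begin{proof}
Suppose that there are counterexamples $h_k$ for which the integral tends to $0$. Composing with elements of $G$, we may assume that $x=h_k(x)=o$. A subsequence converges locally uniformly to a $1$-Lipschitz map $h$. Jacobians are weakly continuous along uniformly convergent sequences with bounded Lipschitz constants, so $\det dh=1$ almost everywhere on $B(o,3)$. Hence $dh$ is almost everywhere an orientation-preserving linear isometry on that ball.

By Liouville's theorem in the form proved by Reshetnyak \cite{Reshetnyak}, a non-constant locally Lipschitz map between domains of $\R^3$ whose differential is almost everywhere conformal and orientation-preserving is a M\"obius transformation. Applying this in the Poincar\'e ball, we see that $h$ is smooth on $B(o,3)$. It is a local isometry there, so it agrees with an element of $G$. This is a contradiction.
\end{proof}

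We now smooth $f$. Fix a smooth function $\chi\geq0$ with support in $[0,1)$ and equal to $1$ near $0$. Let $F(x)\in\HH^3$ be the normalization of the timelike vector
\[\int_{\HH^3}\chi(d(x,y))\,f(y)\,dy~.\]
This construction commutes with isometries of the source and of the target, so $F$ is smooth and $\rho$-equivariant. By symmetry, it leaves the identity map unchanged. Differentiating under the integral, we see that if $f$ is $\varepsilon$-close to $g\in G$ on $B(x,2)$, then $g^{-1}\circ F$ is $O(\varepsilon)$-close to the identity in the $C^2$ norm on $B(x,1)$, with a universal implied constant.

Let $T$ be one of the tubes of Lemma \ref{l:Tubes}, with axis $A$. For $x\in\partial T$, let $\nu(x)\in\partial_\infty\HH^3$ be the endpoint of the outward normal ray at $x$. This is the hyperbolic Gauss map (see \cite{Epstein}). It is a diffeomorphism from $\partial T$ onto the complement of the endpoints of $A$. If $F$ is a local diffeomorphism along $\partial T$, it carries the outer side of $\partial T$ to one side of the immersed surface $F|_{\partial T}$, which we also call the outer side. We denote by $\nu':\partial T\to\partial_\infty\HH^3$ the corresponding Gauss map.

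\begin{prop}\label{p:Thick}
There is a universal constant $c>0$ such that, if $V<c$, then:
\begin{itemize}
\item[$(i)$] $F$ is an orientation-preserving local diffeomorphism near $Y$;
\item[$(ii)$] for each tube $T$, the surface $F|_{\partial T}$ has definite second fundamental form and curves away from its outer side;
\item[$(iii)$] for each tube $T$, the map $\nu'\circ\nu^{-1}$ is an orientation-preserving local diffeomorphism with quasiconformal dilatation at most $\frac32$.
\end{itemize}
\end{prop}

\begin{proof}
At a given point, these are open conditions on the $2$-jets of $F$ and of $\partial T$. They are invariant under $G$ and hold when $F$ is the identity. The boundary of a tube of radius $R$ has principal curvatures $\tanh R$ and $\coth R$. For $R\in[1,\infty]$, where $R=\infty$ stands for a horosphere, its $2$-jets form a compact set modulo $G$. Hence there is a universal $\varepsilon$ such that the three conditions hold at $x$ whenever $f$ is $\varepsilon$-close to an element of $G$ on $B(x,2)$. Let $\eta$ be given by Lemma \ref{l:Rigidity}. By Lemma \ref{l:Tubes}, we can take $c=\eta/n_0$.
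\end{proof}

\section{Filling the tubes}\label{s:Tubes}

We assume in this section that $V<c$. Let $\Lambda_0$ be a torsion-free subgroup of finite index in $\Lambda$. The tubes, which are still those defined by $\Lambda$, project to finitely many disjoint solid tori in the closed manifold $\Lambda_0\bs\HH^3$. The complement of their interiors is $Y_0=\Lambda_0\bs Y$. By Proposition \ref{p:Thick}$(i)$, pulling back the metric of $\HH^3$ by $F$ gives a new hyperbolic metric on $Y_0$. Its holonomy is the composition of $\pi_1(Y_0)\to\Lambda_0$ with $\rho$. We will extend this metric to a closed manifold.

Fix a tube $T$. Its stabilizer in $\Lambda_0$ is generated by a loxodromic element $a$. Let $\Sigma$ be the torus $\langle a\rangle\bs\partial T$. The \emph{meridian} of $\Sigma$ is the image of a generator of $\pi_1(\partial T)$. We write $\ell(g)$ for the translation length of $g\in G$. Since $f$ is $1$-Lipschitz on the whole of $\HH^3$, we have
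\begin{equation}\label{eq:Lengths}
\ell(\rho(a))\leq\ell(a)~.
\end{equation}

\begin{prop}\label{p:NoBranching}
The element $\rho(a)$ is loxodromic, and $\nu'$ is a diffeomorphism from $\partial T$ onto the complement of its two fixed points.
\end{prop}

\begin{proof}
The maps $\nu$ and $\nu'$ define two complex projective structures on $\Sigma$. For the first one, the underlying Riemann surface is $\C/(2\pi i\Z+\tau_0\Z)$, where $2\pi i$ is the meridian and $\operatorname{Re}\tau_0=\ell(a)$. The extremal length of the meridian is thus $2\pi/\ell(a)$.

Write the Riemann surface underlying the second structure as a quotient of $\C$ by a lattice. The Schwarzian derivative of its developing map is holomorphic and doubly periodic, hence constant. After a M\"obius transformation of the target and a linear change of the coordinate $w$, the developing map is therefore $w\mapsto w$ or $w\mapsto e^w$. It is invariant under the meridian, because $\nu'$ is defined on $\partial T$. So it is $e^w$, and the meridian is $\pm2\pi ik$ for some integer $k\geq1$.

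Let $\tau$ be an element of the lattice lifting $a$. Then $(2\pi ik,\tau)$ is a basis of the lattice, and $\rho(a)$ acts by $z\mapsto e^\tau z$. In particular $\rho(a)$ is loxodromic, with $\ell(\rho(a))=|\operatorname{Re}\tau|$. The extremal length of the meridian is now
\[\frac{(2\pi k)^2}{2\pi k\,|\operatorname{Re}\tau|}=\frac{2\pi k}{\ell(\rho(a))}~.\]
By Proposition \ref{p:Thick}$(iii)$, the two extremal lengths differ by a factor at most $\frac32$. With \eqref{eq:Lengths}, this gives
\[k\leq\frac32\cdot\frac{\ell(\rho(a))}{\ell(a)}\leq\frac32~.\]
Hence $k=1$, and $\nu'$ is the exponential map $\C/2\pi i\Z\to\C^*$.
\end{proof}

Let $S$ be the open solid torus $\langle\rho(a)\rangle\bs\HH^3$. It is compactified by the torus $\partial S=\langle\rho(a)\rangle\bs\C^*$.

\begin{prop}\label{p:Filling}
The map $\Sigma\to S$ induced by $F$ is an embedding. On its inner side it bounds a compact submanifold $S_T$, which is a deformation retract of $S$.
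\end{prop}

\begin{proof}
Let $E(x,t)\in S$ be the point at distance $t$ along the outward normal ray at $F(x)$. By Proposition \ref{p:Thick}$(ii)$, the map $E$ is a local diffeomorphism on $\Sigma\times(-\delta,\infty)$ for some $\delta>0$, and the parallel surfaces $E(\cdot,t)$, $t\geq0$, are strictly convex. As $t\to\infty$ they converge uniformly in $S\cup\partial S$ to the homeomorphism $\Sigma\to\partial S$ induced by $\nu'$. In particular, $E$ is proper on $\Sigma\times[0,\infty)$.

We first show that $E$ is injective on $\Sigma\times[t,\infty)$ for large $t$. Let $U\subset S$ be the complement of a closed tubular neighborhood of the core geodesic containing $E(\Sigma\times\{0\})$. Let $U'$ be its preimage in $\Sigma\times[0,\infty)$. Then $E:U'\to U$ is a proper local diffeomorphism, hence a covering. For large $t$, the set $U'$ contains $\Sigma\times[t,\infty)$. Every component of $U'$ maps onto $U$ and is therefore unbounded, so $U'$ is connected. Moreover $E(\cdot,t)$ is homotopic in $U\cup\partial S$ to a homeomorphism onto $\partial S$, so $\pi_1(U')\to\pi_1(U)$ is onto. The covering thus has degree one.

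Let $t_0$ be the infimum of those $t\geq0$ for which $E$ is injective on $\Sigma\times[t,\infty)$. Then $E$ is injective on $\Sigma\times(t_0,\infty)$. Suppose that two distinct points of $\Sigma\times[t_0,\infty)$ have the same image $z$. Take small disjoint neighborhoods of these points and intersect them with $\Sigma\times(t_0,\infty)$. The two resulting sets have disjoint images. But near $z$, each image contains a closed half-space whose boundary passes through $z$, with the point $z$ removed. This is clear for a point with $t>t_0$, and follows from strict convexity for a point with $t=t_0$. Two planes through $z$ share a geodesic, so the images meet, a contradiction.

Thus $E$ is injective on $\Sigma\times[t_0,\infty)$. Being proper and locally injective, it remains injective on a slightly larger set $\Sigma\times[t_0-\delta',\infty)$. It follows that $t_0=0$, and we can take
\[S_T=S\smallsetminus E(\Sigma\times(0,\infty))~.\qedhere\]
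\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Gap}]
Assume that $V<c$. We must show that $f$ is an isometry.

Give $Y_0$ the metric pulled back by $F$. Along each boundary torus, $F$ identifies a collar in $Y_0$ isometrically with an outer collar of $\partial S_T$ in $S$. Gluing in the manifolds $S_T$ therefore produces a closed hyperbolic manifold $M'$.

The homomorphism $\pi_1(\Sigma)\to\pi_1(S_T)=\langle\rho(a)\rangle$ is onto, and its kernel is generated by the meridian. By van Kampen's theorem, $\pi_1(M')$ is the quotient of $\pi_1(Y_0)$ by the normal closure of the meridians. This quotient is $\Lambda_0$, and the holonomy of $M'$ is $\rho|_{\Lambda_0}$. Hence $\rho$ maps $\Lambda_0$ isomorphically onto a uniform lattice.

By Mostow's rigidity theorem \cite{Mostow}, $\rho|_{\Lambda_0}$ is the conjugation by an isometry $h$ of $\HH^3$. The map $h^{-1}\circ f$ induces a $1$-Lipschitz self-map of $\Lambda_0\bs\HH^3$ homotopic to the identity. Its degree is $1$, so its Jacobian equals $1$ almost everywhere. By Lemma \ref{l:Rigidity}, applied for every $\varepsilon$, the map $h^{-1}\circ f$ agrees with an element of $G$ on each ball of radius $2$. So $f$ is an isometry.
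\end{proof}

\begin{proof}[Proof of Theorem \ref{t:KM}]
Let $\Lambda$, $N$ and $f$ be as in Section \ref{s:Fibration}. By Proposition \ref{p:Volume}, it is enough to bound the integral of $1-\det df$ over $\Lambda\bs\HH^3$ from below by $c$. If $N$ is trivial, this is Theorem \ref{t:Gap}. Otherwise $\rho(N)$ is non-trivial and $f$ takes its values in the fixed set of $\rho(N)$, which is a point or a geodesic. The integral is then $\Vol(\Lambda\bs\HH^3)$, which is at least $c$ by Theorem \ref{t:Gap} applied to the trivial representation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:Hurwitz}]
Let $\hat\Gamma$ be the normalizer of $\Gamma$. If $(1,h)\in\hat\Gamma$, then $h$ centralizes $\rho(\Lambda)$, so $h=1$. Thus $j$ embeds $\hat\Gamma$ in the normalizer of $\Lambda$, which is a lattice. It follows that $\hat\Gamma$ is reduced and contains $\Gamma$ with finite index. Hence
\[\Vol(\Gamma\bs G)=[\hat\Gamma:\Gamma]\Vol(\hat\Gamma\bs G)\geq c\,[\hat\Gamma:\Gamma]~.\qedhere\]
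\end{proof}

\section{A decreasing sequence of volumes}\label{s:Prisms}

\subsection{Contractions from nested polyhedra}

We describe a polyhedron by inequalities $\langle x,n_i\rangle\leq0$, where the $n_i$ are the outward unit normals to its faces.

\begin{lem}\label{l:Nested}
Let $P$ be a compact Coxeter polyhedron with faces $(P_i)_{i\in I}$, and let $W$ be the group generated by the reflections $s_i$ in these faces. Let $P'$ be a compact polyhedron with faces $(P'_i)_{i\in I}$ and normals $n'_i$. Assume that:
\begin{itemize}
\item[$(i)$] $\langle n'_i,n'_l\rangle\leq0$ for $i\neq l$;
\item[$(ii)$] sending $s_i$ to the reflection in $P'_i$ defines a representation $\rho$ of $W$;
\item[$(iii)$] $\langle x,n'_i\rangle>0$ for all $i$ and all $x\in P_i$.
\end{itemize}
Then there is a $\rho$-equivariant contraction which maps $P$ into $P'$ and each $P_i$ into $P'_i$.
\end{lem}

\begin{proof}
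Let $p:\HH^3\to P'$ be the nearest point projection, which is $1$-Lipschitz. For $x\in\HH^3$ we can write
\[x=\alpha\,p(x)+\sum_{l\in J}t_l\,n'_l~,\qquad\alpha>0,\ t_l\geq0~,\]
where $J$ indexes the faces containing $p(x)$. If $i\notin J$, then $(i)$ gives $\langle x,n'_i\rangle<0$. So $p$ maps the half-space $\langle x,n'_i\rangle\geq0$ into $P'_i$.

For $0<\lambda<1$, the map $h_\lambda:\exp_o(v)\mapsto\exp_o(\lambda v)$ is $\lambda$-Lipschitz. By $(iii)$ and compactness, $f=p\circ h_\lambda$ maps each $P_i$ into $P'_i$ when $\lambda$ is close to $1$. The stabilizer in $W$ of a point of $P$ is generated by the reflections in the faces containing it. Hence the formula $f(wx)=\rho(w)f(x)$, for $x\in P$ and $w\in W$, extends $f|_P$ to a continuous equivariant map. It is $\lambda$-Lipschitz on each tile, and therefore on $\HH^3$.
\end{proof}

\subsection{A family of prisms}

For $0<\theta<\frac\pi6$ and $\frac\pi6<\beta<\frac\pi2$, define $r,L>0$ by
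\begin{equation}\label{eq:Parameters}
\cosh r=\frac1{2\sin\theta}~,\qquad\sinh L=\frac{\cos\beta}{\sinh r}~.
\end{equation}
Let $P(\theta,\beta)$ be the triangular prism given in the Klein model $\{x_0=1\}$ by
\[0\leq x_2\leq x_1\tan\theta~,\qquad x_1\leq\tanh r~,\qquad0\leq x_3\leq\tanh L~.\]
It lies in the open unit ball: by \eqref{eq:Parameters}, the inequality $\tanh^2r/\cos^2\theta+\tanh^2L<1$ is equivalent to $\cos^2\beta<\frac34$. Its normals are
\[n_1=(\sinh L,0,0,\cosh L),\qquad n_2=(\sinh r,\cosh r,0,0),\]
\[n_3=(0,-\sin\theta,\cos\theta,0),\qquad n_4=(0,0,-1,0),\qquad n_5=(0,0,0,-1).\]
The only non-zero products between distinct normals are
\[\langle n_1,n_2\rangle=-\cos\beta,\quad\langle n_2,n_3\rangle=-\tfrac12,\quad\langle n_3,n_4\rangle=-\cos\theta,\quad\langle n_1,n_5\rangle=-\cosh L.\]
So faces $1$ and $5$ are disjoint, three dihedral angles are $\beta$, $\frac\pi3$, $\theta$, and the others are right angles. The edge with angle $\theta$ has length $L$. Schl\"afli's formula \cite{Milnor} gives
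\begin{equation}\label{eq:Schlafli}
\frac{\partial}{\partial\theta}\Vol P(\theta,\beta)=-\frac L2~.
\end{equation}

We will compare $P(\theta,\frac\pi5)$, with parameters $r,L$, and $P(2\theta,\frac{2\pi}5)$, with parameters $r',L'$. Put $b=r-r'>0$. As $\theta\to0$, formulas \eqref{eq:Parameters} give
\[\frac{L'}L\to\frac{2\cos(2\pi/5)}{\cos(\pi/5)}=3-\sqrt5~,\qquad\cosh b\to\cosh(\log2)=\frac54~,\]
and $L\to0$. Since $\frac12<3-\sqrt5<\frac45$, there is $\theta_0>0$ such that, for $\theta<\theta_0$,
\begin{equation}\label{eq:Window}
\tanh L'\cosh b<\tanh L\qquad\text{and}\qquad L<2L'~.
\end{equation}
The first inequality will give the contraction, and the second will make the volumes decrease.

\begin{lem}\label{l:Position}
For $\theta<\theta_0$, there is $g\in G$ such that $P=P(\theta,\frac\pi5)$ and $P'=gP(2\theta,\frac{2\pi}5)$ satisfy condition $(iii)$ of Lemma \ref{l:Nested}.
\end{lem}

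\begin{proof}
First translate $P(2\theta,\frac{2\pi}5)$ by the distance $b$ along the $x_1$-axis. Its normals become $n'_i=n_i$ for $i=2,4,5$, and
\begin{align*}
n'_1&=(\sinh L'\cosh b,\ \sinh L'\sinh b,\ 0,\ \cosh L')~,\\
n'_3&=(-\sin2\theta\sinh b,\ -\sin2\theta\cosh b,\ \cos2\theta,\ 0)~.
\end{align*}
A point $x=(1,x_1,x_2,\tanh L)$ of $P_1$ has $x_1\geq0$. By \eqref{eq:Window},
\[\langle x,n'_1\rangle\geq\cosh L'\,(\tanh L-\tanh L'\cosh b)>0~.\]

The function $\langle x,n'_3\rangle$ is affine and does not depend on $x_3$. To see that it is positive on $P_3$, it suffices to check the two ends of the edge $P_3\cap P_5$. At the origin its value is $\sin2\theta\sinh b>0$. The other end lies on the geodesic $\langle x,n_2\rangle=x_3=0$, on the side $x_2>0$. By right triangle trigonometry, its distance $h$ to the $x_1$-axis satisfies $\cosh h=\cos\theta/\sin\frac\pi3$. The plane $\langle x,n'_3\rangle=0$ crosses the same geodesic, on the same side, at the distance $h'$ given by $\cosh h'=\cos2\theta/\sin\frac\pi3$. Since $h'<h$, the function is positive at this end too.

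Thus $(iii)$ holds for $i=1,3$, and $\langle x,n'_i\rangle=0$ on $P_i$ for $i=2,4,5$. The last three faces are mutually orthogonal and meet at a vertex $v\in\HH^3$. Let $(g_t)$ be the one-parameter group of transvections moving $v$ with initial velocity $-(n_2+n_4+n_5)$. For $i=2,4,5$ and $x\in\HH^3$ we have
\[\frac{d}{dt}\Big|_{t=0}\langle x,g_tn_i\rangle=-\langle x,v\rangle>0~.\]
After applying $g_t$ for a small $t>0$, all five inequalities are strict.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Decreasing}]
For an integer $m\geq7$, the prism $P(\frac\pi m,\frac\pi5)$ is a Coxeter polyhedron. Its reflection group $W_m$ is generated by involutions $s_1,\dots,s_5$. The products $s_1s_2$, $s_2s_3$, $s_3s_4$ have orders $5$, $3$, $m$, there is no relation between $s_1$ and $s_5$, and the other pairs commute.

Assume that $\theta=\frac\pi m<\theta_0$, and let $P$, $P'$ be as in Lemma \ref{l:Position}. The reflections in the faces of $P'$ satisfy the same relations, so they define a representation $\rho$ of $W_m$. Lemma \ref{l:Nested} gives an equivariant contraction $f$.

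There is an orientation-preserving diffeomorphism $P\to P'$ respecting the faces, namely a diagonal linear map of the Klein model followed by $g$. The geodesic homotopy between this map and $f|_P$ also respects the faces. By Stokes' formula, $\int_P\det df=\Vol(P')$. Hence
\[\int_P(1-\det df)=D(\theta)~,\qquad\text{where }D(\theta)=\Vol P(\theta,\tfrac\pi5)-\Vol P(2\theta,\tfrac{2\pi}5)~.\]
By \eqref{eq:Schlafli} and \eqref{eq:Window}, we have $D'(\theta)=L'-\frac L2>0$ on $(0,\theta_0)$.

It remains to find subgroups which act freely and whose index does not depend on $m$. Fix a torsion-free orientation-preserving subgroup of $W_7$, of finite index $q$. Take $m=7k$, with $k$ large and not divisible by $3$. Let $\Lambda_k$ be the preimage of this subgroup under the natural surjection $W_m\to W_7$. Its elements have even word length, so $\Lambda_k$ and $\rho(\Lambda_k)$ lie in $G$. Let $\Gamma_k\subset G\times G$ be the graph of $\rho|_{\Lambda_k}$. It is isomorphic to a lattice of $G$, hence reduced. By Proposition \ref{p:Volume}, it defines a compact quotient, with
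\[\Vol(\Gamma_k\bs G)=q\,D\Big(\frac\pi{7k}\Big)~.\]
These numbers strictly decrease with $k$.

Finally, suppose that $(\gamma,\rho(\gamma))\in\Gamma_k$ fixes a point of $G$. Then $\gamma$ is conjugate to $\rho(\gamma)$ in $G$, and has finite order by properness. So $\gamma$ maps to the identity of $W_7$, and is conjugate in $W_m$ into the stabilizer of a vertex of $P$. The map $W_m\to W_7$ is injective on the stabilizers of the four vertices outside the edge $P_3\cap P_4$. On the other two stabilizers, its kernel is generated by $(s_3s_4)^7$. Hence $\gamma$ is a rotation by an angle $\phi\in\frac{2\pi}k\Z$, and $\rho(\gamma)$ is a rotation by $2\phi$. They are conjugate only if $2\phi\equiv\pm\phi$ modulo $2\pi$. Since $3$ does not divide $k$, this forces $\gamma=1$. The action is therefore free.
\end{proof}

\begin{rmk}\label{r:NoGap}
Keep the angle $\frac\pi5$ unchanged, and represent $W_m$ by the reflections in the faces of $P(\frac{2\pi}m,\frac\pi5)$. By \eqref{eq:Schlafli}, the difference $\Vol P(\frac\pi m,\frac\pi5)-\Vol P(\frac{2\pi}m,\frac\pi5)$ is positive and tends to $0$. So the gap of Theorem \ref{t:Gap} does not hold for arbitrary representations. Here the length of the short edge is asymptotically doubled, as in the proof of Proposition \ref{p:NoBranching}.
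\end{rmk}

\subsection{Relation to earlier works}

\begin{itemize}
\item For a fixed uniform lattice, $\Vol(\rho)$ is locally constant in $\rho$, and is maximal only for conjugates of the inclusion (see Besson--Courtois--Gallot \cite{BCG}). This gives a gap which depends on the lattice. The gap in Theorem \ref{t:Gap} does not.

\item The result closest to Theorem \ref{t:Gap} is due to Soma \cite{Soma}. He proved that degree-one maps $M_k\to M'_k$ between closed hyperbolic $3$-manifolds are eventually homotopic to isometries if $\Vol(M_k)$ and $\Vol(M'_k)$ have the same finite limit, and that this fails in higher degree. The principle that almost maximal volume forces a map to be almost isometric on the thick part is also at work there. Theorem \ref{t:Gap} adds a Lipschitz condition, but allows unbounded volume, torsion, any degree and non-discrete representations.

\item For torsion-free groups, Tholozan \cite{Tholozan15} showed that the volumes of the compact quotients of many homogeneous spaces are integral multiples of a constant. This includes the groups $\SO_0(2n,1)$ and $\SU(n,1)$, and answers both of our problems for their quotients by torsion-free groups. It does not apply to $\PSL(2,\C)$, where the volume is not a Chern--Weil number.

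\item The use of nested reflection polyhedra to produce contractions of non-zero degree comes from Lakeland and Leininger \cite{LL}, who work with right-angled polyhedra. Lemma \ref{l:Nested} is a variant in which the target need not be a Coxeter polyhedron. The prisms $P(\frac\pi m,\frac\pi5)$ are classical; see \cite{Kaplinskaya}.
\end{itemize}

\section{The real case and the finiteness of topological types}\label{s:Further}

Theorem \ref{t:KM} has no analogue for the anti-de Sitter space $\PSL(2,\R)$. Lemma \ref{l:Nested} holds in $\HH^2$ with the same proof. For large $m$ it applies to concentric equilateral triangles with angles $\frac\pi m$ and $\frac{2\pi}m$. In dimension $2$, the integrand of Proposition \ref{p:Volume} becomes $1+\det df$. Compose $f$ with a reflection, conjugate $\rho$ accordingly, and pass to the orientation-preserving subgroup. We obtain a reduced group whose covolume is twice the difference of the two areas, that is $6\pi/m$. The proof of Theorem \ref{t:Gap} breaks down because a branch point, unlike a branch geodesic, has no length that could be stretched.

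J\o rgensen and Thurston also proved that the hyperbolic $3$-manifolds of bounded volume are Dehn fillings of finitely many manifolds. In the examples of Theorem \ref{t:Decreasing}, the orbifolds $\Lambda_k\bs\HH^3$ have bounded volume. In general, Proposition \ref{p:Volume} gives
\[\Vol(\Gamma\bs G)\geq(1-\lambda^3)\Vol(\Lambda\bs\HH^3)\]
when $\Gamma$ is reduced and has a $\lambda$-Lipschitz equivariant map. We do not know whether some bound holds independently of $\lambda$.

\begin{ques}
For reduced groups $\Gamma$, does an upper bound on $\Vol(\Gamma\bs G)$ imply an upper bound on $\Vol(\Lambda\bs\HH^3)$?
\end{ques}

\end{document}
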